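\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{rem}{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ind}{\mathbf{1}}

\title{\textbf{An elementary derivation of the Gerber--Shiu distribution at Parisian ruin}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Baurdoux, Pardo, P\'erez and Renaud \cite{BPPR} expressed in terms of scale functions the discounted law of a spectrally negative L\'evy process at Parisian ruin with exponential delays, in the presence of two barriers. We give a short proof of their theorem which takes no fluctuation identity as an input. Optional stopping gives one relation between Laplace transforms. Inverting it in two ways produces the formula up to a constant, and the constant is fixed by a change of sign at the lower barrier. The argument is the same for paths of bounded and of unbounded variation.
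\end{abstract}

\section{Introduction and main results}

The expected discounted penalty function of Gerber and Shiu \cite{GS} measures both how soon an insurer is ruined and how badly. Under Parisian ruin, brought into risk theory by Dassios and Wu \cite{DW}, a deficit is fatal only if it outlasts a grace period. Landriault et al.\ \cite{LRZ-0,LRZ} took the grace periods to be random. For exponential grace periods and a general spectrally negative L\'evy surplus, Baurdoux et al.\ \cite{BPPR} then found the discounted law of the surplus at ruin, on the event that ruin occurs before the exit from an interval. Their proof cuts the path into $\varepsilon$-excursions, evaluates the pieces using the classical exit and resolvent identities and an identity of Loeffen et al.\ \cite{LoRZ}, and lets $\varepsilon$ tend to zero.

Other routes are now available, since the problem amounts to computing a potential measure discounted by an occupation time. Li and Cai \cite{LC} obtain such measures from the results of \cite{GR,LoRZ}. Landriault et al.\ \cite{LLWX} extend the analysis of \cite{BPPR} to Poissonian observations, and Noba and P\'erez \cite{NP} treat killing by general additive functionals. The simplest earlier argument known to us is that of Li and Palmowski \cite[Theorem 2.2]{LP}, which allows any locally bounded killing rate. It starts from the resolvent formula for the process killed on leaving an interval, whose textbook proof \cite[Theorem 8.7]{K} rests on the Wiener--Hopf factorisation and the two-sided exit identity. A Feynman--Kac perturbation of that formula leads to a Volterra equation, for which an existence and uniqueness lemma is proved. To reach the formula of \cite{BPPR}, one must finally solve this equation for a killing rate with two values, using a convolution identity for scale functions.

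The proof in this paper uses none of these results. We fix the starting point and take the Laplace transform in the terminal position. The exponential martingale gives a single linear relation for this transform. Dividing it by $\psi-\theta$ and by $\psi-\theta-q$ (the notation is recalled below) produces the auxiliary function of \cite{BPPR} in exactly the form in which it is defined there, so there is no integral equation to solve. One constant remains unknown. Instead of importing an exit identity to find it, we observe that the candidate density is nonnegative above the lower barrier and nonpositive below it, and hence vanishes at the barrier.

The formulas below are known, and so are several of the ideas. The link between exponential clocks and occupation times is due to Landriault et al.\ \cite{LRZ}; see also \cite{AIZ}. Our martingale identity is an instance of the Dynkin and Feynman--Kac formulas, in the spirit of Kella and Whitt \cite{KW}, and martingale treatments of the classical exit problems appear in \cite{KP,NY}. Inverting one transform identity separately on the two sides of a threshold is a device from queueing theory, used for stationary workloads by Bekker et al.\ \cite{BBR}. Our contribution is to combine these with the sign argument, which we have not seen used for this purpose.

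The remainder of Section 1 fixes the notation, defines the time of Parisian ruin and states the results. Section 2 contains the proofs.

\subsection{L\'evy insurance risk processes}

Let $X=(X_t,t\ge0)$ be a L\'evy process with no positive jumps, whose paths are c\`adl\`ag and not monotone. We write $\p_x$ and $\e_x$ for its law and expectation when $X_0=x$, and drop the subscript if $x=0$. Its Laplace exponent
\[
\psi(\lambda)=\log\e\big[\ee^{\lambda X_1}\big],\qquad\lambda\ge0,
\]
is finite and tends to infinity with $\lambda$. For $p\ge0$, let $\Phi(p)$ be the largest root of $\psi(\lambda)=p$. The first passage times are
\[
\tau_c^+=\inf\{t>0:X_t>c\}\qquad\text{and}\qquad\tau_c^-=\inf\{t>0:X_t<c\}.
\]

The scale function $W^{(p)}:\R\to[0,\infty)$ vanishes on $(-\infty,0)$, is continuous and strictly increasing on $[0,\infty)$, and satisfies
\begin{equation}\label{scale}
\int_0^\infty\ee^{-\lambda z}W^{(p)}(z)\,\ud z=\frac1{\psi(\lambda)-p},\qquad\lambda>\Phi(p);
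\end{equation}
see \cite[Theorem 8.1]{K} for its existence. This definition is all that we use about scale functions.

For a finite signed measure $\eta$ on a half-line $(-\infty,b]$, put $\widehat\eta(\lambda)=\int\ee^{\lambda y}\eta(\ud y)$. If $\mu$ and $\eta$ are two such measures, then
\begin{equation}\label{invert}
\begin{gathered}
(\psi(\lambda)-p)\,\widehat\mu(\lambda)=\widehat\eta(\lambda)\quad\text{for all large }\lambda\\
\text{implies}\qquad
\mu(\ud y)=\Big(\int W^{(p)}(z-y)\,\eta(\ud z)\Big)\ud y\quad\text{on }\R .
\end{gathered}
\end{equation}
Indeed, by Fubini's theorem and \eqref{scale}, the last measure has transform $\widehat\eta(\lambda)/(\psi(\lambda)-p)$, absolutely convergent for $\lambda>\Phi(p)$. It is carried by $(-\infty,b]$, so it equals $\mu$ by uniqueness of Laplace transforms.

\subsection{Parisian ruin with exponential implementation delays}

Fix $q>0$. By right-continuity, the connected components of $\{t\ge0:X_t<0\}$ are intervals of positive length, so there are at most countably many. Given $X$, attach to these intervals $I$ independent exponential clocks $\mathbf{e}_I$ of rate $q$. As in \cite{BPPR}, the time of Parisian ruin is
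\[
\tau_q=\inf\{t\ge 0:\ t\in I\text{ and }t>\inf I+\mathbf{e}_I\text{ for some }I\},
\]
with $\inf\emptyset=\infty$. In particular, if $X_0<0$ then the first clock starts at time $0$. We denote the time spent in deficit by
\[
A_t=\int_0^t\ind_{\{X_s<0\}}\,\ud s .
\]
No net profit condition is imposed.

\subsection{Main results}

For $\theta\ge0$ and $x,y\in\R$, set
\begin{equation}\label{eqg}
g(x,y)=W^{(\theta+q)}(x+y)-q\int_0^\infty W^{(\theta)}(x-z)W^{(\theta+q)}(z+y)\,\ud z .
\end{equation}
The integrand vanishes for $z>x$, so this is the function written $g(\theta,q,x,y)$ in \cite{BPPR}. The integral is continuous in $y$ by dominated convergence. Hence $g(x,\cdot)$ is right-continuous, and it is continuous except possibly at $-x$.

\begin{theorem}[Baurdoux et al.\ \cite{BPPR}]\label{main}
Let $\theta,a,b\ge0$ and $x\in[-a,b)$. Then $g(b,a)>0$ and, as measures in $y\in[-a,0]$,
\begin{multline}\label{GS}
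\e_x\Big[\ee^{-\theta\tau_q};\,X_{\tau_q}\in\ud y,\ \tau_q<\tau_b^+\wedge\tau_{-a}^-\Big]\\
=q\bigg[\frac{g(x,a)}{g(b,a)}\,g(b,-y)-g(x,-y)\bigg]\ud y .
\end{multline}
\end{theorem}

The proof also yields two companion identities, which correspond to special cases of \cite[Theorems 2.1 and 2.2]{LP}.

\begin{corollary}\label{cor}
Under the same assumptions, for $y\in[-a,b]$,
\begin{multline}\label{res}
\int_0^\infty\ee^{-\theta t}\,\p_x\big(X_t\in\ud y,\ t<\tau_q\wedge\tau_b^+\wedge\tau_{-a}^-\big)\,\ud t\\
=\bigg[\frac{g(x,a)}{g(b,a)}\,g(b,-y)-g(x,-y)\bigg]\ud y,
\end{multline}
and
\begin{equation}\label{up}
\e_x\Big[\ee^{-\theta\tau_b^+};\,\tau_b^+<\tau_q\wedge\tau_{-a}^-\Big]=\frac{g(x,a)}{g(b,a)} .
\end{equation}
\end{corollary}

\begin{rem}
Steps 2--4 of the proof remain valid for $q=0$, when $g(x,y)=W^{(\theta)}(x+y)$. They then prove the classical resolvent and two-sided exit formulas, that is, \eqref{res} and \eqref{up} with $\tau_q=\infty$. The identities from which \cite{BPPR} and \cite{LP} start are thus by-products of the argument.
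\end{rem}

\begin{rem}
The law of the position at the lower exit is never computed. We only use that it is a nonnegative measure on $(-\infty,-a]$. This is why we need not know the value of $W^{(p)}(0)$, or whether $X$ creeps downwards.
\end{rem}

\section{Proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $T=\tau_b^+\wedge\tau_{-a}^-$. Since $\psi$ takes positive values, $\p(X_{t_0}>a+b)>0$ for some $t_0$. Any increment larger than $a+b$ forces an exit, so $T$ has a geometrically bounded tail and $\e_x[T]<\infty$. Therefore
\[
\mu(\ud y)=\e_x\int_0^T\ee^{-\theta t-qA_t}\,\ind_{\{X_t\in\ud y\}}\,\ud t
\]
is a finite measure carried by $[-a,b]$. Let $\mu_-$ and $\mu_+$ be its restrictions to $(-\infty,0)$ and $[0,\infty)$. As $X$ is right-continuous and has no positive jumps, either $X_T=b$ or $X_T\le-a$. Thus
\[
\e_x\big[\ee^{-\theta T-qA_T};\,X_T\in\ud z\big]=h\,\delta_b(\ud z)+\nu(\ud z)
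\]
for a number $h\ge0$ and a finite measure $\nu\ge0$ on $(-\infty,-a]$, both depending on $x$.

\medskip\noindent\textit{Step 1: the clocks.}
We have $\tau_q\ge t$ if and only if, for every $I$, the clock $\mathbf{e}_I$ is at least the length of $I\cap[0,t]$. These lengths add up to $A_t$, so
\begin{equation}\label{clock}
\p_x(\tau_q\ge t\mid X)=\ee^{-qA_t}.
\end{equation}
Given $X$, the time $\tau_q$ therefore has density $q\ind_{\{X_t<0\}}\ee^{-qA_t}$ on $[0,\infty)$. Integrating against this density shows that the left-hand side of \eqref{GS} is $q\,\mu_-(\ud y)$. It remains to prove that $g(b,a)>0$ and
\begin{equation}\label{goal}
\mu(\ud y)=\bigg[\frac{g(x,a)}{g(b,a)}\,g(b,-y)-g(x,-y)\bigg]\ud y\qquad\text{on }[-a,b].
\end{equation}

\medskip\noindent\textit{Step 2: optional stopping.}
Fix $\lambda>\Phi(\theta+q)$. Consider the martingale $M_t=\ee^{\lambda X_t-\psi(\lambda)t}$ and the adapted, absolutely continuous process $V_t=\ee^{(\psi(\lambda)-\theta)t-qA_t}$, whose density is
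\[
V'_t=\big(\psi(\lambda)-\theta-q\ind_{\{X_t<0\}}\big)V_t\ge0 .
\]
For $S=T\wedge n$, Tonelli's theorem and optional stopping give
\[
\e_x[M_SV_S]=\e_x[M_S]+\int_0^n\e_x\big[M_SV'_t;\,t<S\big]\,\ud t
=\ee^{\lambda x}+\e_x\int_0^SM_tV'_t\,\ud t .
\]
For $t\le T$ we have $M_tV_t=\ee^{\lambda X_t-\theta t-qA_t}\le\ee^{\lambda b}$, so we may let $n\to\infty$ by dominated convergence. Writing $\rho=h\delta_b-\delta_x+\nu$, we obtain
\begin{equation}\label{key}
(\psi(\lambda)-\theta)\,\widehat\mu_+(\lambda)+(\psi(\lambda)-\theta-q)\,\widehat\mu_-(\lambda)=\widehat\rho(\lambda).
\end{equation}

\medskip\noindent\textit{Step 3: two inversions.}
First read \eqref{key} as $(\psi-\theta)\widehat\mu=\widehat\rho+q\widehat\mu_-$ and apply \eqref{invert} with $p=\theta$. This shows that $\mu$ has a density. The measures $\nu$ and $\mu_-$ are carried by $(-\infty,0]$, so they contribute nothing to this density at $y>0$. Hence
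\begin{equation}\label{plus}
\mu_+(\ud z)=\big[h\,W^{(\theta)}(b-z)-W^{(\theta)}(x-z)\big]\ind_{\{z>0\}}\,\ud z .
\end{equation}
Next read \eqref{key} as $(\psi-\theta-q)\widehat\mu=\widehat\rho-q\widehat\mu_+$. By \eqref{invert} with $p=\theta+q$, a density of $\mu$ on $\R$ is
\[
h\,W^{(\theta+q)}(b-y)-W^{(\theta+q)}(x-y)-q\int W^{(\theta+q)}(z-y)\,\mu_+(\ud z)+r(y),
\]
where $r(y)=\int W^{(\theta+q)}(z-y)\,\nu(\ud z)$. Substituting \eqref{plus} and comparing with the definition \eqref{eqg}, we find that on the whole real line
\begin{equation}\label{dens}
\mu(\ud y)=\big[k(y)+r(y)\big]\ud y,\qquad\text{where}\quad k(y)=h\,g(b,-y)-g(x,-y).
\end{equation}

\medskip\noindent\textit{Step 4: the change of sign.}
On $(-a,\infty)$ we have $r=0$ and $\mu\ge0$, so $k\ge0$ almost everywhere there. On $(-\infty,-a)$ we have $r\ge0$ and $\mu=0$, so $k\le0$ almost everywhere there. If $x>-a$, then $k$ is continuous at $-a$, which forces $k(-a)=0$. That is,
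\begin{equation}\label{const}
h\,g(b,a)=g(x,a),\qquad x\in(-a,b).
\end{equation}
Since $W^{(\theta+q)}$ is increasing,
\[
g(x,a)\ge W^{(\theta+q)}(x+a)\Big(1-q\int_0^{x\vee0}W^{(\theta)}(z)\,\ud z\Big),
\]
and this is positive for $x>-a$ close enough to $-a$. Using \eqref{const} at one such $x$ gives $g(b,a)>0$. Now \eqref{dens} and \eqref{const} yield \eqref{goal} for every $x\in(-a,b)$.

Finally, if $x=-a$, apply \eqref{goal} with $a'>a$ in place of $a$ and let $a'\downarrow a$. On every path $\tau_{-a'}^-\downarrow\tau_{-a}^-$, so the left-hand side converges on each Borel subset of $[-a,b]$ by dominated convergence. On the right-hand side, $g(x,a')/g(b,a')\to g(x,a)/g(b,a)$ by right-continuity. Thus \eqref{goal} holds for $x=-a$ as well.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By \eqref{clock} and the continuity of $A$, the left-hand sides of \eqref{res} and \eqref{up} equal $\mu(\ud y)$ and $h$ respectively. So \eqref{res} is \eqref{goal}. For \eqref{up}, compare \eqref{goal} with \eqref{dens} on a small interval to the right of $-a$, on which $r(y)=0$ and $g(b,-y)>0$.
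\end{proof}

\end{document}
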